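\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\Z{{\bf Z}} \def\C{{\bf C}} \def\ii{{\rm i}}
\def\Hs{{\cal H}} \def\W{\widehat W}
\def\sch{{\rm sch}\,} \def\sgn{{\rm sgn}}
\def\erf{{\rm erf}} \def\erfc{{\rm erfc}}

\begin{document}

\title{\bf Hilbert States of Reduced $D(2|1;\alpha)$ Chern-Simons Gauge Theory,\\ Large $N=4$ Characters\\ and Their Modular Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Torus states of hamiltonian-reduced $D(2|1;\alpha)$ Chern-Simons theory have been partly matched with large $N=4$ characters. We complete the identification for all integer levels $k^\pm\ge2$. The state space has dimension $k^+k^-$, and the massless characters form a basis of it. For this we prove the massless character formula, which had been established only for the vacuum. The inner product splits the state space into two unitary representations of the modular group. Finally we classify the modular invariant combinations of finitely many unitary Ramond supercharacters. Up to exchange of the levels they exist only for $(k^+,k^-)=(2,2),(2,4),(3,3),(4,4)$, and each is unique up to scale.
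\end{abstract}

\section{Introduction}

Witten showed that the Hilbert states of 3d Chern-Simons gauge theory (CSGT) are conformal blocks of a 2d theory \cite{witten}. For a compact group on the torus they are the affine characters, and their inner product is known explicitly \cite{compact}. Ennes et al.\ carried this over to $osp(1|2)$ \cite{osp}.

Ishimoto \cite{ish} imposed hamiltonian reduction (HR) constraints on $D(2|1;\alpha)$ CSGT. Among its torus states he found the two $su(2)$ theta-function factors of the large $N=4$ characters. He left open the contribution of the odd roots, the full identification of states with characters, and the construction of modular invariants.

Much has been learned about the characters themselves. Petersen and Taormina put forward formulas for them \cite{PT}, and the list of unitary modules in \cite{GPTV} has been proved by Kac, M\"oseneder Frajria and Papi \cite{KMP1,KMP2}. The massive character formula is proved in \cite{KMP1}. The massless one is obtained there only for the vacuum module. It rests on the Kac-Wakimoto conjecture, and the other cases needed for $D(2|1;\alpha)$ are not covered by the work of Gorelik and Kac \cite{GK}.

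As for modular properties, massless characters reduce to $su(2)$ characters when their two angular variables are identified, and this constrains modular invariants \cite{OPT,GMMS}. With both variables kept, Kac and Wakimoto \cite{KWmock} obtained modular families by adding non-holomorphic terms of Zwegers' type \cite{Zw}. They also note special cases where no such terms are needed. For $k^-=2$, Petersen and Taormina \cite{PT2} showed that a decoupling hypothesis would make combinations of massless characters transform as $su(2)$ characters, and they verified this at $k^+=2$.

In this paper we treat the three questions of \cite{ish} for all integers $k^\pm\ge2$. We prove the character formula for all $k^+k^-$ massless modules (Theorem 1) and show that these characters are a basis of the state space (Theorem 2). We then diagonalize the inner product (Theorem 3) and find all modular invariants made of finitely many characters (Theorem 4). To our knowledge the proof of Theorem 1, the description of the state space with its inner product, and the classification in Theorem 4 are new.

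\section{Anti-holomorphic quantization of the reduced CSGT}

We write
\[
m=k^+,\qquad n=k^-,\qquad N=m+n,\qquad k=\frac{mn}{N},\qquad \alpha=\frac mn ,
\]
with integers $m,n\ge2$. The surface is $E=\C/(\Z+\tau\Z)$. After HR the remaining holonomies are $x,y\in E$, along $su(2)_+$ and $su(2)_-$. We put $q=e^{2\pi\ii\tau}$, $X=e^{2\pi\ii x}$, $Y=e^{2\pi\ii y}$, and denote imaginary parts by $\tau_2,x_2,y_2$. The theta functions we need are
\begin{align*}
\Theta_{m,a}(x)&=\sum_{r\equiv a\ (2m)}q^{r^2/4m}(X^r-X^{-r}),\\
\vartheta(x)&=q^{1/8}(X^{1/2}-X^{-1/2})\prod_{j\ge1}(1-q^j)(1-q^jX)(1-q^jX^{-1}).
\end{align*}

Large gauge transformations act on functions of period $1$ in $x$ and $y$ by
\begin{equation}\label{t}
(t_{ij}\Psi)(x,y)=q^{mi^2+nj^2}X^{2mi}Y^{2nj}\,\Psi(x+i\tau,y+j\tau),\qquad i,j\in\Z .
\end{equation}
With $x\to-x$ and $y\to-y$ they generate the affine Weyl group $\W$ of $su(2)_+\oplus su(2)_-$. We call (\ref{t}) its action at level $(m,n)$.

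In \cite{ish} a wave function is a product $\Phi=\Psi\,\Xi$, where $\Psi$ is anti-invariant under $\W$ and $\Xi$ is left undetermined. For a compact group, $1/\Xi$ is the Weyl-Kac denominator and the Jacobian in the inner product is its absolute square \cite{compact}. We use the same prescription for the fields that survive HR. The stress tensor and the two Cartan currents give $\eta$ each. A pair of charged currents gives $\vartheta/\eta$, and a pair of supercurrents gives $\eta/\vartheta$. The product is
\begin{equation}\label{Pi}
\Pi=\frac{\eta^3\,\vartheta(2x)\,\vartheta(2y)}{\vartheta(x+y)\,\vartheta(x-y)} .
\end{equation}

The state space $\Hs_\tau$ consists of the entire functions $\Phi(x,y)$ for which $\Psi=\Pi\Phi$ is anti-invariant under $\W$ at level $(m,n)$. The inner product is
\begin{equation}\label{ip}
\langle\Phi|\Phi'\rangle=\sqrt{\frac{mn}{\tau_2}}\int_{E\times E}d^2x\,d^2y\;
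e^{-4\pi(mx_2^2+ny_2^2)/\tau_2}\,|\Pi|^2\,\overline{\Phi}\,\Phi' .
\end{equation}
We take these as the definition of the reduced quantum theory. The functional integral motivates them, but we do not claim to derive them from it. Theorems 1 and 4 are statements about characters and do not depend on this interpretation.

The odd roots enter through the poles that $\Psi$ may have at $x\pm y\in\Z+\tau\Z$. Since $\Pi$ is anti-invariant at level $(1,1)$, the states are the theta functions of level $(m-1,n-1)$ that are even in each variable. Hence $\dim\Hs_\tau=mn$.

Define the index of a state by $\iota\Phi(x)=\Phi(x,x)$. It is an even theta function of level $N-2$, so it is a combination of the $su(2)_{N-2}$ characters
\[
\chi_\mu=\Theta_{N,\mu}(x)/\vartheta(2x),\qquad 1\le\mu\le N-1 .
\]
The kernel $\Hs^0_\tau$ of $\iota$ consists of the states with $\Psi$ entire. Put
\begin{equation}\label{K}
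K_{a,b}=\Theta_{m,a}(x)\,\Theta_{n,b}(y)/\Pi\qquad(a,b\in\Z).
\end{equation}
This vanishes if $m|a$ or $n|b$, and the $K_{a,b}$ with $0<a<m$, $0<b<n$ are a basis of $\Hs_\tau^0$. These correspond to the solutions found in \cite{ish}.

The modular group acts on families of states by $(\Phi|T)(\tau,x,y)=\Phi(\tau+1,x,y)$ and
\[
(\Phi|S)(\tau,x,y)=e^{-2\pi\ii((m-1)x^2+(n-1)y^2)/\tau}\,\Phi(-1/\tau,x/\tau,y/\tau).
\]
This action commutes with $\iota$. The $\chi_\mu$ transform by the unitary matrices
\[
S^{(N)}_{\mu\nu}=\sqrt{2/N}\,\sin(\pi\mu\nu/N),\qquad
T^{(N)}_{\mu\nu}=\delta_{\mu\nu}\,e^{2\pi\ii(\mu^2/4N-1/8)} .
\]
Each $K_{a,b}$ acquires a phase under $T$, and
\begin{equation}\label{KS}
K|S=-(-\ii\tau)^{-1/2}\,(S^{(m)}\otimes S^{(n)})\,K .
\end{equation}
The integrand of (\ref{ip}) is modular invariant. Under $S$, the factors $|\Pi|^2$, $d^2x\,d^2y$ and $\tau_2^{-1/2}$ contribute $|\tau|^3$, $|\tau|^{-4}$ and $|\tau|$, and the Gaussian absorbs the exponentials.

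\section{Conventions of $D(2|1;\alpha)$ and of the Large $N=4$ Modules}

The even roots of $D(2|1;\alpha)$ are $\pm2\epsilon_\theta,\pm2\epsilon_+,\pm2\epsilon_-$, and the odd roots are $\pm\epsilon_\theta\pm\epsilon_+\pm\epsilon_-$. The $\epsilon$'s are orthogonal, with
\[
\epsilon_\theta^2=\frac12,\qquad \epsilon_+^2=-\frac k{2m},\qquad \epsilon_-^2=-\frac k{2n}.
\]
The simple roots are $\epsilon_\theta-\epsilon_+-\epsilon_-$, $2\epsilon_+$ and $2\epsilon_-$. Thus $\rho=-\epsilon_\theta+\epsilon_++\epsilon_-$ and $\rho^2=0$. The affine superalgebra has the further simple root $\alpha_0=\delta-2\epsilon_\theta$, and in this normalization its level is $-k$.

Quantum HR gives the non-linear large $N=4$ algebra \cite{KW04}. It has central charge $6k-3$, currents $J_\pm$ of levels $m-1$ and $n-1$, and four supercurrents $G^{\pm\pm}$. The linear algebra is obtained by adding a free boson and four free fermions \cite{GS}.

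We pass from the Neveu-Schwarz to the Ramond sector by spectral flow in $su(2)_+$. This amounts to grading a Neveu-Schwarz module by
\begin{equation}\label{flow}
u=m-1-2J^3_{+,0},\qquad v=2J^3_{-,0},\qquad H=L_0-J^3_{+,0}+\frac{m-k}4 .
\end{equation}
By a character we mean the Ramond supercharacter $\sch={\rm Tr}\,(-1)^Fq^{H-1/8}X^uY^v$, with the highest weight vector even. The other spin structures follow by changes of variables. We label a highest weight by $(a,b,P)$, where
\begin{equation}\label{label}
u=a,\qquad v=b-1,\qquad H=\frac{a^2}{4m}+\frac{b^2}{4n}-\frac{P^2}{4k}.
\end{equation}
A special value of $P$ is
\begin{equation}\label{thr}
P(a,b)=k\Big(\frac am-\frac bn\Big),\qquad\mbox{for which}\qquad H=\frac{(a+b)^2}{4N}.
\end{equation}

We use four published results.

\medskip\noindent
{\bf (A)} \cite{KW04} The Verma module has character $q^HX^aY^b/\Pi$, expanded in
\[
z_1=Y/X,\qquad z_2=Y^{-2},\qquad z_3=qX^2 .
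\]
These are the weights of $G^{++}_{-1/2}$, $J^-_{-,0}$ and $J^-_{+,0}$. One has $q=z_1^2z_2z_3$ and
\begin{equation}\label{Piexp}
\Pi^{-1}=q^{-1/8}Y^{-1}\big(1-z_1+O(z_2,z_3)\big).
\end{equation}
Here $O(z_2,z_3)$ means a power series in $z_1,z_2,z_3$ that vanishes at $z_2=z_3=0$.

\medskip\noindent
{\bf (B)} \cite{GPTV,KMP1,KMP2} The unitary irreducible highest weight modules are of two kinds. The massive ones have integers $0<a<m$, $0<b<n$ and real $P^2<P(a,b)^2$. Their characters are $q^{-P^2/4k}K_{a,b}$. The massless ones, $L_{u,v}$, have integers $0\le u\le m-1$, $0\le v\le n-1$ and $P^2=P(a,b)^2$. In $L_{u,v}$ the operator $G^{++}_{-1/2}$ annihilates the highest weight vector. The vacuum module is $L_{m-1,0}$.

\medskip\noindent
{\bf (C)} \cite{KW04,Ar} The HR functor on the affine category ${\cal O}$ is exact. It sends the Verma module $M(\lambda)$ to the Verma module with the same $su(2)_\pm$ weights and with
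\[
L_0=-\frac{(\bar\lambda+\rho)^2}{2k}-\bar\lambda\cdot\epsilon_\theta ,
\]
where $\bar\lambda$ is the finite part of $\lambda$. It sends the irreducible module $L(\lambda)$ to the corresponding irreducible module unless $\lambda\cdot\alpha_0\in\Z_{\ge0}$. An expansion of the character of $L(\lambda)$ in Verma characters is thereby carried to such an expansion of the reduced character.

\medskip\noindent
{\bf (D)} \cite{KK,Gor} Let the level be non-zero, and let $L(\lambda')$ be a subquotient of $M(\lambda)$. Then $\lambda'+\rho$ is reached from $\lambda+\rho$ by steps of two kinds: reflections in even real roots, and shifts by an odd root orthogonal to the current weight.

\medskip
Comparing (C) with (\ref{flow}) and (\ref{label}), we find that $(a,b,P)$ comes from
\begin{equation}\label{dict}
\lambda+\rho=-k\Lambda_0+(P-k)\epsilon_\theta+(m-a)\epsilon_++b\,\epsilon_-\pmod{\C\delta}.
\end{equation}
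For this weight $\lambda\cdot\alpha_0=-P-1$, and for $s,t=\pm1$
\[
(\lambda+\rho)\cdot(\epsilon_\theta+s\epsilon_++t\epsilon_-+j\delta)
=\frac k2\Big(\frac Pk+\frac{sa}m-\frac{tb}n-1-s-2j\Big).
\]
So $\lambda+\rho$ is orthogonal to some odd root exactly when
\begin{equation}\label{atyp}
\frac Pk\in\pm\frac am\pm\frac bn+2\Z ,
\end{equation}
with independent signs. We call a monomial $q^HX^aY^b$ {\it atypical} if $H$ is given by (\ref{label}) for some $P$ satisfying (\ref{atyp}). The action of $\W$ at level $(m,n)$ preserves atypical monomials, because it preserves both $H-a^2/4m-b^2/4n$ and the set in (\ref{atyp}).

\section{Determination of the Massless Characters}

We construct a state with a prescribed pole, and then show that its transformation properties force it to be a character. The comparison of leading terms follows the pattern of the proof of the Weyl-Kac formula and of its super version in \cite{GK}. The Casimir condition used there says nothing after HR, since $P$ is arbitrary in (\ref{label}). We use (\ref{atyp}) in its place.

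Fix $(u,v)$ as in (B), and put $a=u$, $b=v+1$, $\mu=a+b$. Then $1\le\mu\le N-1$. Define
\begin{equation}\label{F}
\varphi_{a,b}=\frac{q^{\mu^2/4N}X^aY^b}{1-Y/X},\qquad
F_{u,v}=\frac1\Pi\sum_{w\in\W}\det(w)\,w\varphi_{a,b},
\end{equation}
with $\W$ acting at level $(m,n)$. Written out, the sum is
\[
\sum_{s,t=\pm1}\ \sum_{i,j\in\Z}st\,
\frac{q^{\mu^2/4N+mi^2+ai+nj^2+bj}\,X^{s(a+2mi)}\,Y^{t(b+2nj)}}{1-q^{j-i}X^{-s}Y^t}.
\]
It converges to a meromorphic function, and multiplication by $\vartheta(x+y)\vartheta(x-y)$ removes its poles. The product is an odd theta function of integer level in each variable. It therefore vanishes at the half-periods and is divisible by $\vartheta(2x)\vartheta(2y)$. Thus $F_{u,v}\in\Hs_\tau$.

Consider the following properties of a series $\Phi$.
\begin{itemize}
\item[(i)] $\Phi=q^{\mu^2/4N-1/8}X^uY^v\,\big(1+O(z_2,z_3)\big)$.
\item[(ii)] $\Phi$ is invariant under $\W$ at level $(m-1,n-1)$.
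\item[(iii)] Every monomial of $\Pi\Phi$, expanded in $z_1,z_2,z_3$, is atypical.
\end{itemize}
The four simple reflections in (ii) multiply a monomial with exponents $(u',v')$ of $(X,Y)$ by
\begin{equation}\label{refl}
(z_1^2z_2)^{u'},\qquad z_3^{\,m-1-u'},\qquad z_2^{\,v'},\qquad (z_1^2z_3)^{n-1-v'} .
\end{equation}

{\it The character of $L_{u,v}$ has these properties.} By (\ref{Piexp}), only two states of the Verma module contribute at $z_2=z_3=0$. The second is created by $G^{++}_{-1/2}$ and vanishes in $L_{u,v}$, which gives (i). A unitary module is integrable for both current algebras, which gives (ii).

For (iii), take $\lambda$ as in (\ref{dict}) with $P=|P(a,b)|$. Then $\lambda\cdot\alpha_0<0$, so $L(\lambda)$ reduces to $L_{u,v}$. The weight $\lambda+\rho$ is orthogonal to an odd root. Both kinds of step in (D) preserve this property, since even reflections permute the odd roots and odd roots are isotropic. Inverting the unitriangular matrix of Verma multiplicities, we express the character of $L(\lambda)$ through Verma characters that all satisfy (\ref{atyp}). Now (C) and (A) give (iii).

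\medskip
{\it The state $F_{u,v}$ has these properties.} Expand it in the region $0<|z_i|<1$. Since $F_{u,v}$ is entire in $x$ and $y$, this is its Fourier expansion everywhere, and (ii) holds coefficient by coefficient.

For $w\in\W$, the image $wz_1=q^jX^{\pm1}Y^{\pm1}$ is a monomial $\zeta$ in the $z_i$ or the inverse of one. In the second case we use $1/(1-\zeta^{-1})=-\zeta/(1-\zeta)$. In either case $w\varphi_{a,b}$ expands into terms $\pm w(q^{\mu^2/4N}X^{a-l}Y^{b+l})$ with $l\in\Z$. These are atypical by (\ref{thr}), which gives (iii).

The weight $(a,b)$ is dominant at level $(m,n)$. Hence $w$ multiplies $X^aY^b$ by a monomial in $z_1^2z_2$, $z_3$, $z_2$ and $z_1^2z_3$, and this monomial is $O(z_2,z_3)$ unless $w$ fixes the weight. The stabilizer is generated by $x\to-x$ if $a=0$, and by $y\to-y-\tau$ if $b=n$. Its non-trivial elements send $z_1$ to $(z_1z_2)^{-1}$, $(z_1z_3)^{-1}$ or $(qz_1)^{-1}$, so they also contribute $O(z_2,z_3)$. Only $w=1$ remains. Its factor $1/(1-z_1)$ cancels against (\ref{Piexp}), which gives (i).

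\medskip
{\it Only one series has these properties.} Suppose that two such series have a difference $\Delta\neq0$. Choose a monomial of $\Delta$,
\[
q^{H'-1/8}X^{u'}Y^{v'}=q^{\mu^2/4N-1/8}X^uY^v\,z_1^{n_1}z_2^{n_2}z_3^{n_3},
\]
with $n_1+n_2+n_3$ minimal. By (i), $n_2+n_3>0$. By (ii) and minimality, none of the exponents in (\ref{refl}) is negative. So $a'=u'$ and $b'=v'+1$ satisfy $0\le a'<m$ and $0<b'\le n$. In particular $\mu'=a'+b'$ lies between $1$ and $N-1$.

By minimality again, $q^{H'}X^{a'}Y^{b'}$ occurs in $\Pi\Delta$, so it is atypical. As $a'/m$ and $b'/n$ lie in $[0,1]$, the smallest absolute value in the set (\ref{atyp}) is $|a'/m-b'/n|$. Equations (\ref{label}) and (\ref{thr}) then give
\begin{equation}\label{upper}
H'\le \mu'^2/4N .
\end{equation}
On the other hand, $H'=\mu^2/4N+n_3$ and $\mu'=\mu-2n_2+2n_3$. Put $\xi=(\mu+\mu')/2N$, so that $0<\xi<1$. Then
\[
H'-\frac{\mu'^2}{4N}=n_3-(n_3-n_2)\,\xi=n_2\,\xi+n_3(1-\xi)>0 .
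\]
This contradicts (\ref{upper}). We have proved the formula proposed in \cite{PT}.

\begin{theorem}
For all integers $m,n\ge2$ and every massless unitary module, $\sch L_{u,v}=F_{u,v}$.
\end{theorem}

\section{Determination of the Hilbert States}

Two known relations \cite{PT,OPT} follow directly from (\ref{F}). Since $\varphi_{a,b}-\varphi_{a-1,b+1}=q^{\mu^2/4N}X^aY^b$, we have
\begin{equation}\label{split}
F_{a,b-1}-F_{a-1,b}=q^{-P(a,b)^2/4k}K_{a,b}\qquad(0<a<m,\ 0<b<n).
\end{equation}
Next, the pole of $\Pi F_{u,v}$ at $y=x$ comes from the terms with $i=j$ and $s=t$. It equals $\Theta_{N,\mu}(x)/2\pi\ii(x-y)$. For any state, $\vartheta'(0)=2\pi\ii\eta^3$ gives
\begin{equation}\label{res}
\Pi\Phi\sim\frac{\vartheta(2x)\,\iota\Phi(x)}{2\pi\ii\,(x-y)}\qquad(y\to x).
\end{equation}
Hence $\iota F_{u,v}=\chi_{u+v+1}$. The span of the $F_{u,v}$ thus contains $\ker\iota$ and is mapped by $\iota$ onto the span of all the $\chi_\mu$. It is therefore all of $\Hs_\tau$. There are $mn=\dim\Hs_\tau$ of these functions, and we obtain the following.

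\begin{theorem}
Every unitary character is a state, and for every $\tau$ the $k^+k^-$ massless characters are a basis of $\Hs_\tau$. The massive characters span the subspace $\Hs^0_\tau$, of dimension $(k^+-1)(k^--1)$. The index identifies $\Hs_\tau/\Hs_\tau^0$ with the span of the $su(2)$ characters of level $k^++k^--2$.
\end{theorem}

We can now give the action of the half-integer shifts along odd roots, which were set aside in \cite{ish}. The shift $(x,y)\to(x+\frac12,y+\frac12)$ multiplies $F_{u,v}$ by $(-1)^{u+v}$. The shift $t_{\frac12\frac12}$, taken at the appropriate levels, sends $\Pi$ to $-\Pi$ and $\varphi_{a,b}$ to $\varphi_{a+m,b+n}$. Using $\varphi_{a,b}(-x,-y)=-\varphi_{-a-1,1-b}(x,y)$, we see that it sends $F_{u,v}$ to $F_{m-1-u,\,n-1-v}$. So these shifts permute the basis up to sign.

We turn to the inner product. Unfolding the theta functions to Gaussian integrals gives
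\begin{equation}\label{KK}
\langle K_{a,b}|K_{a',b'}\rangle=\sqrt{\tau_2}\;\delta_{aa'}\delta_{bb'}
\end{equation}
on the basis of $\Hs_\tau^0$. A simple pole is integrable, so (\ref{ip}) converges whenever one of the two states lies in $\Hs^0_\tau$.

For two general states, remove from (\ref{ip}) the points where $x+y$ or $x-y$ is within $\varepsilon$ of the lattice. Where the two divisors cross, $\vartheta(2x)\vartheta(2y)$ vanishes. There $\Pi\Phi$ is a sum of two terms with one simple pole each, and the cross terms are integrable. The two divisors contribute equally, and (\ref{res}) gives
\begin{equation}\label{log}
\langle\Phi|\Phi'\rangle_\varepsilon=\frac{\sqrt k}{\pi}\,(\iota\Phi,\iota\Phi')\,\log\frac1\varepsilon+O(1),
\qquad(\chi_\mu,\chi_\nu)=\delta_{\mu\nu}.
\end{equation}

We now compute the orthogonal projection of $F_{u,v}$ to $\Hs^0_\tau$. In $\langle K_{a',b'}|F_{u,v}\rangle$ we unfold the sum over $\W$. This replaces $\Pi F_{u,v}$ by $4\varphi_{a,b}$ and $E\times E$ by $(\C/\Z)^2$. Put $P_r=P(r,\mu-r)=r-m\mu/N$. For $x_2\ne y_2$,
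\[
\varphi_{a,b}=\frac12\sum_{r\in\Z}\big[\sgn(u-r+\tfrac12)+\sgn(y_2-x_2)\big]\,
q^{-P_r^2/4k}\,q^{r^2/4m+(\mu-r)^2/4n}X^rY^{\mu-r}.
\]
The integral over the real parts pairs the $r$-th term with the same Fourier mode of $\Theta_{m,a'}\Theta_{n,b'}$. What remains is the Gaussian
\[
\exp\Big[-\frac{4\pi m}{\tau_2}\Big(x_2+\frac{r\tau_2}{2m}\Big)^2
-\frac{4\pi n}{\tau_2}\Big(y_2+\frac{(\mu-r)\tau_2}{2n}\Big)^2\Big],
\]
of total mass $\tau_2/(4\sqrt{mn})$. Under it, $y_2-x_2$ has mean $\tau_2P_r/2k$ and variance $\tau_2/8\pi k$. The mean of $\sgn(y_2-x_2)$ is therefore $\erf(P_r\sqrt{\pi\tau_2/k})$. By (\ref{KK}) the projection is the absolutely convergent sum
\begin{equation}\label{proj}
\frac12\sum_{r\in\Z}\Big[\sgn(u-r+\tfrac12)+\erf\big(P_r\sqrt{\pi\tau_2/k}\big)\Big]\,q^{-P_r^2/4k}K_{r,\mu-r}.
\end{equation}

For each $\mu$ take $u=\lfloor m\mu/N\rfloor$, and define
\begin{equation}\label{B}
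B_\mu=\begin{cases}F_{u,\,\mu-1-u}&\mbox{if }m\mu/N\notin\Z,\\[2pt]
\frac12\,(F_{u,\,\mu-1-u}+F_{u-1,\,\mu-u})&\mbox{if }m\mu/N\in\Z .\end{cases}
\end{equation}
For this $u$ we have $\sgn(u-r+\frac12)=-\sgn(P_r)$ unless $P_r=0$. Subtract (\ref{proj}) from $F_{u,\mu-1-u}$, and use (\ref{split}) for a term with $P_r=0$. With $\sgn(0)=0$, the result is
\begin{equation}\label{Bhat}
\widehat B_\mu=B_\mu+\frac12\sum_{r\in\Z}\sgn(P_r)\,\erfc\big(|P_r|\sqrt{\pi\tau_2/k}\big)\,q^{-P_r^2/4k}K_{r,\mu-r}.
\end{equation}
This is the only state with index $\chi_\mu$ that is orthogonal to $\Hs^0_\tau$. The modular group preserves orthogonality and commutes with $\iota$. So the $\widehat B_\mu$ transform exactly as their indices do.

\begin{theorem}
$\Hs_\tau$ is the orthogonal sum of $\Hs^0_\tau$ and the span of $\widehat B_1,\dots,\widehat B_{N-1}$. The states $\tau_2^{-1/4}K_{a,b}$ are orthonormal. The $\widehat B_\mu$ are orthonormal for the form $(\iota\Phi,\iota\Phi')$ in (\ref{log}), and they transform by $S^{(N)}$ and $T^{(N)}$.
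\end{theorem}

The existence of modular completions of this kind is due to \cite{Zw,KWmock}, and a related splitting of meromorphic Jacobi forms by contour integrals is given in \cite{DMZ}. Theorem 3 adds that the inner product of the CSGT selects them.

\section{Determination of the Modular Invariants}

Theorem 3 and (\ref{KS}) give modular invariants at every level:
\begin{equation}\label{Z}
\sum_{\mu,\nu}M_{\mu\nu}\,\widehat B_\mu\overline{\widehat B_\nu}
+\frac1{\sqrt k}\sum_{a=1}^{m-1}\sum_{b=1}^{n-1}\int_{-\infty}^{\infty}dp\;\big|q^{p^2/4k}K_{a,b}\big|^2 .
\end{equation}
The second term equals $\tau_2^{-1/2}\sum|K_{a,b}|^2$ and is invariant by itself. The first is invariant exactly when $M$ is an invariant of $su(2)_{N-2}$, for instance one of the $ADE$ matrices of \cite{CIZ}.

The combinations (\ref{Z}) contain infinitely many massive characters. We now find all invariants that contain finitely many characters.

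Let ${\cal M}$ be a finite-dimensional space, stable under $S$ and $T$, of finite linear combinations of unitary characters. For $c\in\C^{N-1}$ write $B_c=\sum c_\mu B_\mu$, and similarly $\widehat B_c$. By (B), Theorem 1 and (\ref{split}), each $\Phi\in{\cal M}$ has the form
\[
\Phi=B_c+f\cdot K .
\]
Here $K$ is the basis of $\Hs^0_\tau$, and each component of $f$ is a finite sum of real powers of $q$. In particular $f$ is entire in $\tau$.

Write $\widehat B_c=B_c+R_c\cdot K$ and $h^\Phi=f-R_c$. The map $\Phi\mapsto\Phi-\widehat B_c=h^\Phi\cdot K$ commutes with the modular group. So (\ref{KS}) gives
\begin{equation}\label{hS}
h^\Phi(-1/\tau)=-(-\ii\tau)^{1/2}\,(S^{(m)}\otimes S^{(n)})\,h^{\Phi|S}(\tau).
\end{equation}
We draw three consequences.

First, $\erfc(t)\le e^{-t^2}$ for $t\ge0$. This shows that $R_c\to0$ as $\tau_2\to\infty$ and that $R_c=O(\tau_2^{-1/2})$ as $\tau_2\to0$. Let $\tau\to0$ along the imaginary axis in (\ref{hS}). The right side stays bounded, so $f$ contains no negative power of $q$. Hence $h^\Phi$ is bounded for $\tau_2\ge1$.

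Second, suppose that $R_c$ vanishes for both $\Phi$ and $\Phi|S$. The left side of (\ref{hS}) is then single-valued around $\tau=0$, while the right side is $\tau^{1/2}$ times an entire function. So $f=0$. This applies when $c=0$, so the map $\Phi\mapsto c$ is injective on ${\cal M}$. Through it ${\cal M}$ inherits an invariant positive Hermitian form.

Third, collect the $h^\Phi$ for an orthonormal basis of ${\cal M}$ into one vector $h$. It transforms with weight $\frac12$ and unitary matrices. Differentiating (\ref{Bhat}) gives
\begin{equation}\label{shadow}
\partial_{\bar\tau}\widehat B_c=-\frac{\ii}{4\sqrt{k\tau_2}}\sum_{\mu,r}c_\mu\,P_r\,\bar q^{\,P_r^2/4k}K_{r,\mu-r}.
\end{equation}
So $g=\sqrt{\tau_2}\;\overline{\partial_{\bar\tau}h}$ is holomorphic and decays exponentially as $\tau_2\to\infty$. It transforms with weight $\frac32$ and the conjugate matrices. Following the pairing argument of \cite{BF}, we consider the invariant one-form $h\cdot g\,d\tau$. Its differential is
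\[
\sqrt{\tau_2}\;|\partial_{\bar\tau}h|^2\,d\bar\tau\wedge d\tau .
\]
Integrate this over the fundamental domain, cut off at large $\tau_2$. The identified sides cancel, and the contribution of the top edge tends to zero. Thus $\partial_{\bar\tau}h=0$, and (\ref{shadow}) vanishes for every $c$ arising from ${\cal M}$.

Let $U$ be the space of those $c$ for which $\widehat B_c$ is holomorphic in $\tau$. It is stable under $S$ and $T$. By (\ref{shadow}), $c\in U$ exactly when
\begin{equation}\label{cond}
\sum_{\mu,r:\ |P_r|=p}\sgn(P_r)\,c_\mu\,K_{r,\mu-r}=0\qquad\mbox{for every }p>0 .
\end{equation}
In that case $R_c=0$ by (\ref{Bhat}), and the second consequence gives $f=0$. We conclude that every ${\cal M}$ lies in $\{B_c:c\in U\}$. This space is itself stable, because $B_c=\widehat B_c$ on it.

\medskip
It remains to solve (\ref{cond}). Extend $c$ to an odd function on $\Z/2N\Z$, and put $s=\mu-r$ and $\sigma=r/m-s/n$. The summand $\sgn(\sigma)\,c_{r+s}K_{r,s}$ is unchanged by $(r,s)\to(-r,-s)$ and by $(r,s)\to(r+2m,s+2n)$. So (\ref{cond}) is a sum over the orbits of these two maps with $k|\sigma|=p$.

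Take $m\nmid r$ and $n\nmid s$, so that $K_{r,s}\ne0$, and let $\sigma\ne0$. Any orbit contributing a multiple of $K_{r,s}$ contains a pair $(r-2mj,\pm s)$. With the lower sign, equality of the two values of $|\sigma|$ would force $m|r$ or $n|s$. With the upper sign it forces $j=0$ or $j=\sigma$, and the latter reverses the sign of $\sigma$. Hence (\ref{cond}) says that, whenever $m\nmid r$ and $n\nmid s$,
\begin{equation}\label{cond2}
c_{r+s}=0\quad\mbox{if }\sigma\notin\Z,\qquad\qquad
c_{r+s}=c_{r+s-2m\sigma}\quad\mbox{if }\sigma\in\Z .
\end{equation}
These conditions are symmetric under exchange of $(m,r)$ with $(n,s)$.

Suppose that $c_\mu\ne0$. By the first condition, every integer $r$ satisfies one of
\[
m\,|\,r,\qquad n\,|\,(\mu-r),\qquad mn\,|\,(Nr-m\mu).
\]
The first two define residue classes modulo $m$ and $n$. The third defines the empty set or a class modulo $d$, the numerator of $k$ in lowest terms.

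Let $(m,n)\ne(2,2)$. Then $k>1$, so $d\ge2$. If $m$ or $n$ equals $2$, then $1<k<2$ and $d\ge3$. So at most one of $m,n,d$ equals $2$. If none does, counting densities gives $m=n=d=3$. If one does, the other two classes must cover a whole parity class. A class of modulus at least $3$ fills at most half of a parity class, with equality only for modulus $4$. The other two moduli are then both $4$. Up to exchange, $U\ne0$ therefore requires $(m,n)=(2,2)$, $(2,4)$, $(3,3)$ or $(4,4)$.

In these four cases (\ref{cond2}) reads as follows, with $\mu=r+s$ and $e_\mu$ the standard basis of $\C^{N-1}$.
\begin{itemize}
\item[$(2,2)$:] Here $r$ and $s$ are odd, so $\sigma\in\Z$. If $\mu\equiv2\pmod4$ then $\sigma$ is even and the condition is empty. If $4|\mu$, both sides vanish. So $U=\langle e_1,e_2,e_3\rangle$.
\item[$(2,4)$:] Odd $s$ gives $c_2=c_4=0$. For $s\equiv2\pmod4$, $\mu$ is odd and $\mu-4\sigma\equiv6-\mu\pmod{12}$, which gives $c_1=c_5$. So $U=\langle e_1+e_5,\,e_3\rangle$.
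\item[$(3,3)$:] The case $r\not\equiv s\pmod3$ gives $c_3=0$. Otherwise $\sigma\equiv\mu\pmod2$, which gives only $c_1=c_7=-c_5$. So $U=\langle e_1-e_5,\,e_2,\,e_4\rangle$.
\item[$(4,4)$:] The case $r\not\equiv s\pmod4$ gives $c_\mu=0$ unless $\mu\equiv2\pmod4$. For such $\mu$, $\sigma$ takes both parities, which gives $c_2=c_{10}=-c_6$. So $U=\langle e_2-e_6\rangle$.
\end{itemize}
In each case $T^{(N)}$ has distinct eigenvalues on the listed vectors, and $S^{(N)}$ has non-zero matrix elements between the first vector and the others. Hence $U$ is irreducible.

Finally, let $Z$ be a modular invariant finite sum of products $\sch L\cdot\overline{\sch L'}$ with constant coefficients. Write $Z=\sum_i\Phi_i\overline{\Phi'_i}$ with the least number of terms. The holomorphic and anti-holomorphic variables may be treated as independent, so $Z$ determines the span of the $\Phi_i$ and that of the $\Phi'_i$. Both spans are therefore stable under $S$ and $T$, and they lie in $\{B_c:c\in U\}$. By Schur's lemma, $Z$ is a multiple of $\sum|B_c|^2$ over an orthonormal basis of $U$. Conversely, this sum is invariant. Inserting (\ref{B}), we reach the classification.

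\begin{theorem}
Let $k^\pm\ge2$. A non-zero modular invariant sesquilinear combination of finitely many unitary large $N=4$ Ramond supercharacters exists if and only if $(k^+,k^-)$ is one of the pairs below, up to exchange. It is then a multiple of
\begin{align*}
(2,2):\quad&4|F_{0,0}|^2+4|F_{1,1}|^2+|F_{1,0}+F_{0,1}|^2,\\
(2,4):\quad&2|F_{0,0}+F_{1,3}|^2+|F_{1,1}+F_{0,2}|^2,\\
(3,3):\quad&2|F_{0,0}-F_{2,2}|^2+|F_{1,0}+F_{0,1}|^2+|F_{2,1}+F_{1,2}|^2,\\
(4,4):\quad&|F_{1,0}+F_{0,1}-F_{3,2}-F_{2,3}|^2 .
\end{align*}
For $(4,2)$ the two labels of each $F$ in the second line are exchanged.
\end{theorem}

The first line corresponds to the $su(2)_2$ family of \cite{PT2}. It is the only one that contains the vacuum character. It is also the only case with $\dim U=N-1$. A full set of finite massless combinations transforming as the $su(2)_{N-2}$ characters, as considered in \cite{PT2}, therefore exists at no other level.

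\section{Conclusions and discussions}

We have identified the torus states of the reduced $D(2|1;\alpha)$ CSGT with the span of the unitary large $N=4$ characters, for all integer levels $k^\pm\ge2$. The theta functions of \cite{ish} account for $(k^+-1)(k^--1)$ states. The odd roots supply the other $k^++k^--1$ through simple poles of the wave function. Gauge invariance and atypicality fix each massless character from its leading term, and this proves the cases of the character formula left open in \cite{KMP1}. The inner product gives modular invariants at every level, while finite ones exist only in the four cases of Theorem 4.

These invariants belong to the odd spin structure, and we do not claim that they are partition functions of conformal field theories. We have also not treated non-unitary modules, higher genus or Wilson lines. The braiding matrices and link invariants envisaged in \cite{ish} remain to be constructed.

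\begin{thebibliography}{99}
\bibitem{witten} E.~Witten, Commun. Math. Phys. {\bf 121} (1989) 351.
\bibitem{compact} S.~Elitzur, G.~Moore, A.~Schwimmer and N.~Seiberg, Nucl. Phys. {\bf B326} (1989) 108; J.M.F.~Labastida and A.V.~Ramallo, Phys. Lett. {\bf B227} (1989) 92; K.~Gawedzki and A.~Kupiainen, Nucl. Phys. {\bf B320} (1989) 625.
\bibitem{osp} I.P.~Ennes, P.~Ramadevi, A.V.~Ramallo and J.M.~Sanchez de Santos, Int. J. Mod. Phys. {\bf A13} (1998) 2931.
\bibitem{ish} Y.~Ishimoto, {\it Classical Hamiltonian reduction on $D(2|1;\alpha)$ Chern-Simons gauge theory and large $N=4$ superconformal symmetry}, hep-th/9808094.
\bibitem{PT} J.L.~Petersen and A.~Taormina, Nucl. Phys. {\bf B331} (1990) 556; {\bf B333} (1990) 833.
\bibitem{GPTV} M.~G\"unaydin, J.L.~Petersen, A.~Taormina and A.~Van Proeyen, Nucl. Phys. {\bf B322} (1989) 402.
\bibitem{KMP1} V.G.~Kac, P.~M\"oseneder Frajria and P.~Papi, {\it Unitarity of minimal $W$-algebras and their representations I}, arXiv:2208.02101.
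\bibitem{KMP2} V.G.~Kac, P.~M\"oseneder Frajria and P.~Papi, {\it Extremal unitary representations of big $N=4$ superconformal algebra}, arXiv:2507.10130.
\bibitem{GK} M.~Gorelik and V.G.~Kac, {\it Characters of (relatively) integrable modules over affine Lie superalgebras}, arXiv:1406.6860.
\bibitem{OPT} H.~Ooguri, J.L.~Petersen and A.~Taormina, Nucl. Phys. {\bf B368} (1992) 611.
\bibitem{GMMS} S.~Gukov, E.~Martinec, G.~Moore and A.~Strominger, {\it An index for 2D field theories with large $N=4$ superconformal symmetry}, hep-th/0404023.
\bibitem{KWmock} V.G.~Kac and M.~Wakimoto, {\it Representations of superconformal algebras and mock theta functions}, arXiv:1701.03344.
\bibitem{Zw} S.~Zwegers, {\it Mock theta functions}, thesis, Utrecht (2002), arXiv:0807.4834.
\bibitem{PT2} J.L.~Petersen and A.~Taormina, {\it Coset construction and character sumrules for the doubly extended $N=4$ superconformal algebras}, hep-th/9211122.
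\bibitem{KW04} V.G.~Kac and M.~Wakimoto, Adv. Math. {\bf 185} (2004) 400.
\bibitem{GS} P.~Goddard and A.~Schwimmer, Phys. Lett. {\bf B214} (1988) 209.
\bibitem{Ar} T.~Arakawa, {\it Representation theory of superconformal algebras and the Kac-Roan-Wakimoto conjecture}, math-ph/0405015, Main Theorem.
\bibitem{KK} V.G.~Kac and D.A.~Kazhdan, Adv. Math. {\bf 34} (1979) 97.
\bibitem{Gor} M.~Gorelik, {\it Irreducibility of Verma modules for symmetrizable Kac-Moody superalgebras}, arXiv:2610.06109, Sect.~3.
\bibitem{DMZ} A.~Dabholkar, S.~Murthy and D.~Zagier, {\it Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.
\bibitem{CIZ} A.~Cappelli, C.~Itzykson and J.-B.~Zuber, Commun. Math. Phys. {\bf 113} (1987) 1.
\bibitem{BF} J.H.~Bruinier and J.~Funke, Duke Math. J. {\bf 125} (2004) 45.
\end{thebibliography}

\end{document}
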